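# Capacity of Wideband Multicarrier Fading Channels with Limited-Rate Feedback and No Prior Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract**—Feedback lets a multicarrier transmitter place its power on strong sub-channels, but finding those sub-channels costs energy and reporting them costs feedback. This paper determines the resulting capacity in the wideband regime. There are $N$ independent Rayleigh block fading sub-channels with coherence time $T\ge2$ and total signal-to-noise ratio (SNR) $P$, and neither terminal knows the channel. The receiver may send $B$ nats of feedback per block, in any causal and interactive manner. The capacity is shown to be
$$\frac B\theta\log\Big(1+\frac{P\theta^2}{B}\Big)+O(\log\theta),$$
uniformly in $T$. Here $\theta$ is the smallest of $\sqrt{u^\star B/P}$, $\log N$, $\log(T+\log N)$ and $\log(T+\log B)$, and $u^\star\approx3.92$. In particular, unlimited feedback makes the infinite-bandwidth capacity infinite even when $T=2$. With limited feedback that capacity is finite and grows as $P\log\log B$. For fading that is stationary in time and frequency with bounded spectral density, the feedback capacity is shown to grow as $\kappa P\log\log N$, where $1-\kappa$ is the one-step prediction error of the fading.

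## I. Introduction

Without feedback, the capacity of $N$ Rayleigh fading sub-channels with total SNR $P$ is at most $P$ nats per multicarrier symbol. It approaches this limit as $N$ grows, whether or not the receiver knows the channel [2], [3]. If both terminals know the gains, the transmitter can use only the strongest sub-channels, and the capacity grows as $P\log N$ [3], [4]. An actual system lies between these cases, since it must first find the strong sub-channels and then report them.

Agarwal, Guo and Honig [1] asked what should be fed back, and how much forward rate a given amount of feedback can buy. They analyzed threshold-based schemes for a receiver that knows the channel. With feedback $B$ per coherence block, the rate of their group-based scheme grows as $\sqrt B$ and saturates near $P\log N$. They left open the cost of learning the channel, noting that it matters more as the coherence time shrinks.

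Several achievable rates are known when the channel must be learned. Borade and Zheng [5] showed that training and feedback achieve about $\mathsf{snr}\log T$ on a flat block fading channel at low SNR, for large $T\le1/\mathsf{snr}$. Agarwal and Honig [6] optimized the training, the probed bandwidth and the threshold in the multicarrier setting. Sparse multipath is treated in [7], and Kramer [8] gives general achievable rates with in-block feedback. No matching upper bound appears to be known for $T$ much smaller than $1/\mathsf{snr}$, or for rate-limited interactive feedback.

This paper determines the capacity to first order, over all coding and feedback strategies. Section II states the result and gives two schemes. When the coherence time is long, training with group-based feedback is optimal. When it is short, the transmitter should let the message choose which sub-channels to probe, and should follow each successful probe with a strong pulse. This yields a rate of about $P\log\log\min\{N,B\}$ for every $T\ge2$.

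Section III proves the converse. The main difficulty is that the identity of a pulsed sub-channel can carry $\log N$ nats. One must rule out protocols in which a short feedback message steers the transmitter to a strong sub-channel while the receiver remains unaware of which one it is. This resembles the lower bound for single-server private information retrieval [11], except that here the query passes through the very channel being queried. Proposition 4 supplies the required estimate. The converse also uses standard tools: change of measure, and the duality bound on mutual information developed for fading channels in [10].

Section IV treats fading that is correlated across sub-channels and varies continuously in time. The double-logarithmic growth persists, and its coefficient is identified exactly. That converse tracks the transmitter's channel estimate, as Chen [9] did for a multiple-antenna channel with feedback.

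## II. Independent Block Fading Sub-channels

### A. System Model

Logarithms are natural and information is measured in nats. Within a coherence block,
$$Y_{i,s}=H_iX_{i,s}+Z_{i,s},\qquad 1\le i\le N,\quad 1\le s\le T.\tag{1}$$
All $H_i$ and $Z_{i,s}$ are independent $\mathcal{CN}(0,1)$ variables, drawn afresh in each block. Neither terminal observes them. The gain $G_i=|H_i|^2$ is a unit-mean exponential variable, and $G$ denotes a generic such variable.

After each symbol, the receiver may feed back, without error, any function of the outputs received so far. The only restriction is that, given the outputs of earlier blocks, the sequence of feedback messages within a block takes at most $e^B$ values. The case $B=\infty$ is perfect output feedback.

Each input is a function of the message and the past feedback. The expected energy of a code spanning $n$ blocks is at most $nTP$. The capacity $C$ is measured per multicarrier symbol, that is, summed over the sub-channels.

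### B. The Trade-off among Bandwidth, Coherence Time and Feedback

As in [1], let $u^\star\approx3.92$ be the positive root of $\log(1+u)=2u/(1+u)$. Define
$$K=\min\{N,B\},\qquad L=\log\min\{N,\;T+\log K\},\qquad\theta=\min\big\{L,\sqrt{u^\star B/P}\big\},\tag{2}$$
and
$$\Phi(x)=\frac Bx\log\Big(1+\frac{Px^2}B\Big),\tag{3}$$
with $\Phi(x)=Px$ if $B=\infty$.

**Theorem 1.** *For each $P>0$ there are constants $c$ and $K_0$ such that*
$$|C-\Phi(\theta)|\le c\log\theta\tag{4}$$
*for all $T\ge2$, $N$ and $B$ with $K\ge K_0$.*

Note that $\theta\to\infty$ as $K\to\infty$, uniformly in $T$. Elementary calculus gives $\Phi'\le P$ and $0.4P\theta\le\Phi(\theta)\le P\theta$. Hence (4) determines $C$ to within a factor $1+o(1)$. Throughout Sections II and III, $K$ is large and implied constants depend only on $P$.

The parameter $\theta$ is the gain of the sub-channels that carry the data. Such a gain occurs with probability $e^{-\theta}$, so reporting one costs $\theta$ nats. Spreading the power over $B/\theta$ such sub-channels gives the rate $\Phi(\theta)$.

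Finding one requires about $e^\theta$ candidates, and energy of roughly that order. The sub-channel found must repay this energy. It can deliver on the order of $T$ nats through its symbols and $\log K$ nats through its identity. These two constraints give the limit $L$.

### C. Group-Based Training

The first scheme combines training, as in [5], [6], with selection within groups of sub-channels.

**Proposition 1.** *If $T\ge\log K$, then $C\ge\Phi(\theta)-O(\log\theta)$.*

*Proof.* Here $e^\theta\le\min\{N,2T\}$. Form $w=\lfloor\min\{B/\theta,\theta^2\}\rfloor$ groups, each of $m=\lfloor e^\theta/\theta^4\rfloor$ sub-channels. Then $wm\le N$ and $w\ge P\theta/u^\star-1$.

In the first symbol, send a pilot of energy $\theta$ on each of these sub-channels. The total cost is $wm\theta\le2T/\theta$. The receiver reports the largest pilot output in each group, using $w\log m\le B$ nats. In the remaining symbols, send Gaussian data with power $p=(P-2/\theta)/w$ on each selected sub-channel.

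Given the pilot outputs, a selected coefficient equals its estimate $\hat H$ plus an independent error of variance $1/(1+\theta)$. Treating this error as noise [12] gives the achievable rate
$$\Big(1-\frac1T\Big)\,w\;\mathbb E\log\Big(1+\frac{p|\hat H|^2}{1+p/(1+\theta)}\Big).$$
The variable $(1+1/\theta)|\hat H|^2$ is the largest of $m$ unit exponentials. It exceeds $\log m-\log\log m=\theta-O(\log\theta)$ with probability at least $1-1/m$. By concavity of the logarithm, the rate is at least
$$\big(1-O(\theta^{-1}\log\theta)\big)\,w\log(1+P\theta/w).$$
If $B\le\theta^3$, then $w\log(1+P\theta/w)\ge(1-O(1/\theta))\Phi(\theta)$. Otherwise it is at least $P\theta-O(1)$. ∎

### D. Probe-and-Pulse Signaling

The second scheme is described in a form that also serves Section IV. Suppose each frame of $T$ symbols contains $k$ disjoint *cells* of time-frequency positions. In each cell, pilots of total energy $a$ yield a linear minimum mean square error estimate $\hat H$, of variance $\sigma^2$, of the coefficient at a later position in the cell. Put
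$$\ell=\log k,\qquad t=\log\ell-5\log\log\ell,$$
and, for $0<\epsilon<1$,
$$A=\frac{(1+\epsilon)^2\ell}{\sigma^2t},\qquad p=\exp\Big(-\frac{\epsilon^2\ell}{1+(1-\sigma^2)A}\Big).$$

**Proposition 2.** *Suppose $T\le2\ell$, $a\le t$ and $p\le1/2$. For large $k$, one feedback bit per cell suffices to achieve the rate*
$$\frac{1-p}{(1+\epsilon)^2}\big(1-O(t^{-3})\big)\,P\sigma^2t.\tag{5}$$

*Proof.* Each cell carries a binary input $U$, which equals one with probability
$$\alpha=\frac{PT}{k(a+Ae^{-t})}.$$
The receiver always computes $\hat H$ as if the pilots had been sent, and feeds back whether $|\hat H|^2\ge\sigma^2t$. If $U=0$, the transmitter is silent. If $U=1$, it sends the pilots, and if the answer is yes, it then sends a pulse of energy $A$ at the later position. Given $U=1$, the answer is yes with probability $e^{-t}$, so the expected energy per frame is $PT$.

Let $V=1$ if the output at the pulse position has squared magnitude at least $\ell$, and $V=0$ otherwise. Then $\Pr\{V=1\mid U=0\}=1/k$. When a pulse is sent, the output is $\sqrt A\hat H$ plus independent Gaussian noise of variance $1+(1-\sigma^2)A$. Moreover $\sqrt A|\hat H|\ge(1+\epsilon)\sqrt\ell$. Hence
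$$d:=\Pr\{V=1\mid U=1\}\ge(1-p)e^{-t}.$$

Since $Ae^{-t}\ge t^4$, we have $\alpha\le2P\ell/k$, and so $\bar d:=\Pr\{V=1\}\le(2P\ell+1)/k$. Keeping only the term $U=1$ in the mutual information,
$$I(U;V)\ge\alpha d\Big(\log\frac d{\bar d}-1\Big)\ge\alpha(1-p)e^{-t}\big(\ell-O(\log\ell)\big).$$

Over successive frames, each cell is a binary channel from $U$ to $V$. It is memoryless under block fading. In the model of Section IV, the pairs $(U,V)$ form a stationary ergodic sequence when the inputs are i.i.d. In both cases, random coding with decoding by joint type achieves $I(U;V)$. The total rate is $kI(U;V)/T$, and $a\le t^{-3}Ae^{-t}$ gives (5). ∎

Now suppose $T<\log K$ in model (1). Take $k=\lfloor K\rfloor$ sub-channels, and let a cell consist of the first two symbols of one sub-channel. Choose $a=t$, so that $\sigma^2=t/(1+t)$, and choose $\epsilon=(\log t)/t$. Then
$$1+(1-\sigma^2)A\le2\ell/t^2,$$
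so $p\le1/t$. The rate (5) is therefore at least $P\log\log K-O(\log\log\log K)$.

In this range, $\theta=L\le\log\log K+\log2$. Together with Proposition 1, this proves the lower bound in Theorem 1.

### E. Growth in Capacity

*Long coherence time.* If $T\ge N$, then $L=\log N$. In this case $\Phi(\theta)$ agrees to leading order with the rate found in [1, Prop. 5] for a receiver that knows the channel. More generally, whenever $L\ge\sqrt{u^\star B/P}$,
$$C\sim\sqrt{PB/u^\star}\,\log(1+u^\star).$$
No use of interaction improves this square-root law or its constant.

*Short coherence time.* For fixed $T\ge2$,
$$C=P\log\log K+O(\log\log\log K).$$
Thus $C\sim P\log\log N$ with unlimited feedback. With limited feedback, $\sup_NC$ is finite and is asymptotic to $P\log\log B$.

*Flat fading at low SNR.* Let $C_1(\mathsf{snr})$ be the capacity of a single sub-channel with perfect feedback. Then, uniformly in $T\ge2$,
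$$C_1(\mathsf{snr})\sim\mathsf{snr}\cdot\log\min\Big\{\frac1{\mathsf{snr}},\;T+\log\frac1{\mathsf{snr}}\Big\},\qquad\mathsf{snr}\to0.\tag{6}$$
The rate $\mathsf{snr}\log T$ of [5] is therefore first-order optimal for $\log(1/\mathsf{snr})\le T\le1/\mathsf{snr}$. It falls short by an unbounded factor when $\log T=o(\log\log(1/\mathsf{snr}))$.

To obtain (6) from Theorem 1 with $P=1$, it suffices by monotonicity to show that $C=NC_1(P/N)$ when $B=\infty$. Running $N$ separate codes gives $C\ge NC_1(P/N)$.

For the reverse inequality, take a one-block strategy with input $M$, as defined in Section III-A. Let $M_i$ consist of $M$ and the fading and noise of all sub-channels other than $i$. A transmitter with only sub-channel $i$ can simulate the others privately, and so can use $M_i$ as its input, in the sense of Shannon strategies [13].

Given $M$ and the past, the current outputs are independent Gaussians, and the variance of each depends only on the inputs to its own sub-channel. Hence $h(\mathbf Y|M)=\sum_ih(\mathbf Y_i|M_i)$, and so $I(M;\mathbf Y)\le\sum_iI(M_i;\mathbf Y_i)$. Time-sharing over $i$ completes the argument.

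## III. An Upper Bound for Arbitrary Feedback

### A. Reduction to One Block

A *one-block strategy* consists of a finitely valued input $M$, independent of the fading and noise, together with encoding and feedback rules for one block. Write
$$e_i=\sum_s|X_{i,s}|^2,\qquad\mathcal E=\mathbb E\sum_ie_i.$$
Conditioned on the outputs of earlier blocks, any code is such a strategy, with $M$ the message under its posterior law. By Fano's inequality and the chain rule, a bound $I(M;\mathbf Y)\le c'\mathcal E+c''T$ for all one-block strategies implies $C\le c'P+c''$.

The feedback constraint enters through the following observation. Suppose $B<\infty$. Let $\mathbf Y$ and $\mathbf F$ be the outputs and feedback up to some time. For each of the at most $e^B$ values $f$ of $\mathbf F$, let $\mathsf P^f$ be the law obtained when the transmitter acts as if it received $f$, whatever the outputs are. Under $\mathsf P^f$, the sub-channels are independent given $M$.

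The true density of $(M,\mathbf H,\mathbf Y)$ equals that of $\mathsf P^f$ on $\{\mathbf F=f\}$. Therefore posteriors given $\mathbf Y$ may be computed under $\mathsf P^{\mathbf F}$, and for every $\Xi\ge0$,
$$\mathbb E\,\Xi(M,\mathbf H,\mathbf Y,\mathbf F)\le\sum_f\mathbb E^f\,\Xi(M,\mathbf H,\mathbf Y,f).\tag{7}$$

For example, let $a_i\in[0,1]$ be functions of $(M,\mathbf F)$. Since $e^{-a}\le1-a/2$ on $[0,1]$, inequality (7) and Jensen's inequality give
$$\mathbb E\,e^{\sum_ia_i(G_i/2-1)}\le e^B,\qquad\mathbb E\sum_ia_iG_i\le2\,\mathbb E\sum_ia_i+2B.\tag{8}$$

### B. Counting the Strong Sub-channels in Use

Given an energy threshold $\Lambda>0$ and a function $\phi\ge0$, put
$$\xi_i=\min\{e_i/\Lambda,1\},\qquad S(\phi)=\mathbb E\sum_i\xi_i\,\phi(G_i).$$
The next three bounds express the limits imposed by bandwidth, feedback and probing energy.

**Proposition 3.** *Every one-block strategy satisfies*

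a) $S(\phi)\le N\,\mathbb E\phi(G)$;

b) $S(\phi)\le B+(\mathcal E/\Lambda)\big(\mathbb Ee^{\phi(G)}-1\big)$;

c) $S(\phi)\le8\mathcal E\,\mathbb E\big[(1/\Lambda+1+G)\phi(G)\big]$.

*Proof.* Part (a) holds because $\xi_i\le1$.

For (b), let $z=\mathbb Ee^{\phi(G)}-1$. Under $\mathsf P^f$ and given $M$, the $\xi_i$ are constants, and $\mathbb Ee^{\xi_i\phi(G)}\le1+\xi_iz\le e^{\xi_iz}$. By (7),
$$\mathbb E\exp\sum_i\xi_i\big(\phi(G_i)-z\big)\le e^B.$$
Now use Jensen's inequality and $\xi_i\le e_i/\Lambda$.

For (c), fix $i$, and let $\mathsf P_h$ be the law of $(M,\{H_j\}_{j\ne i},\mathbf Y)$ given $H_i=h$. The chain rule gives
$$D(\mathsf P_{h'}\|\mathsf P_h)=|h-h'|^2\,\mathbb E_{h'}e_i.$$
This divergence bounds the squared $L^2$ distance between the square roots of the two densities. Since $0\le\xi_i\le1$, the triangle inequality yields
$$\mathbb E_h\xi_i\le2\,\mathbb E_{h'}\xi_i+2D(\mathsf P_{h'}\|\mathsf P_h)\le2\big(1/\Lambda+|h-h'|^2\big)\mathbb E_{h'}e_i.$$
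Average $h'$ over the Gaussian law conditioned on $|h'|\le1$, an event of probability above $1/2$. This gives $\mathbb E_h\xi_i\le8(1/\Lambda+1+|h|^2)\,\mathbb Ee_i$. Multiply by $\phi(|h|^2)$, average over $h$, and sum over $i$. ∎

Part (c) shows that the double-logarithmic gain requires large peaks. Suppose the power on each sub-channel never exceeds a constant $\bar P$, and take $\Lambda=\bar PT$. Then
$$I(M;\mathbf Y)\le\mathbb E\sum_iG_ie_i\le\lambda\mathcal E+\Lambda\,S\big(g1\{g>\lambda\}\big).$$
For large $T$, the choice $\lambda=\log T+2\log\log T$ gives $C\le P(\log T+O(\log\log T))$ for every $N$ and $B$, with a constant depending on $\bar P$.

### C. Sub-channels That the Receiver Does Not Anticipate

The term $2B$ in (8) allows the transmitter to reach on the order of $B$ strong sub-channels. If the receiver could not anticipate them, each could convey $\log N$ nats. The next result shows that this term disappears on sub-channels where the receiver expects little energy.

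**Proposition 4.** *Let $1\le B<\infty$ and $0<\delta\le1/B$. Let $\mathbf Y$ and $\mathbf F$ be the outputs and feedback before symbol $s$. Let $a_i\in[0,1]$ be functions of $(M,\mathbf F)$, and set $q_i=\mathbb E[a_iG_i\mid\mathbf Y]$. Then, for an absolute constant $c_1$,*
$$\mathbb E\sum_iq_i1\{q_i\le\delta^7\}\le c_1\Big(\mathbb E\sum_ia_i+\delta(1+\mathcal E)\Big).\tag{9}$$

The proof is given in Appendix A. The bound does not depend on $N$, and it leads to the following estimate of the mutual information. Let
$$\psi(x)=\log x-1+1/x,$$
which is nonnegative and increasing for $x\ge1$.

**Proposition 5.** *Let $K\ge1$, $\lambda\ge1$ and $\Lambda>0$. For an absolute constant $c_2$, every one-block strategy satisfies*
$$I(M;\mathbf Y)\le(\lambda+c_2)\mathcal E+c_2+S(\gamma),\tag{10}$$
*where*
$$\gamma(g)=1\{g>\lambda\}\Big[T\psi\Big(\frac{g+1}\lambda\Big)+(\Lambda+2)g+8\log(TK)\Big].$$

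The proof is given in Appendix B. In words, energy earns about $\lambda$ nats per unit, and each strong sub-channel in use earns a bonus. The part of the bonus due to the identity of the sub-channel involves $\log K$ rather than $\log N$.

### D. Proof of the Upper Bound in Theorem 1

Set
$$\Lambda=T/\theta^3,\qquad D=T+\log K,\qquad L'=L+4\log L.$$
For any $\lambda\ge1$, we have $\gamma(g)\le11Dg$.

*Gains above $L'$.* If $D\le N$, then $L=\log D$, and Proposition 3(c) gives
$$S(\gamma1\{g>L'\})=O(\mathcal EDL^4e^{-L'})=O(\mathcal E).$$
If $D>N$, then $L=\log N$ and $T>N-\log N\ge N/2$, so $D\le2T$. Proposition 3(a) gives $O(NTL'e^{-L'})=O(T)$. In both cases,
$$S(\gamma1\{g>L'\})=O(\mathcal E+T).\tag{11}$$

*Case 1: $B\ge L^3$.* Here $\theta=L$ and $\Phi(\theta)\ge PL-P^2/2$. Taking $\lambda=L'$ in (10) and using (11) gives
$$C\le PL'+O(1)\le\Phi(\theta)+O(\log\theta).$$

*Case 2: $B<L^3$.* Whichever term attains the minimum defining $\theta$, we have $B=O(\theta^3)$. Therefore $T\ge e^\theta-\log B\ge e^\theta/2$, and
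$$\Lambda+2+8\log(TK)=O(T/\theta^3).\tag{12}$$
Define
$$\theta'=\min\big\{L'+1,\sqrt{u^\star B/P}\big\},\qquad u=\frac{P\theta'^2}B,\qquad\lambda=\frac{\theta'}{1+u},\qquad\mu=\frac{\psi(1+u)}{\theta'}.$$
Then $\theta\le\theta'\le\theta+O(\log\theta)$ and $u\le u^\star$, so $\lambda$ is of order $\theta$. Direct substitution gives
$$\lambda P+\mu B=\Phi(\theta')\le\Phi(\theta)+O(\log\theta).\tag{13}$$
In particular, $\mu B=O(\theta)$.

The ratio $\psi(x)/x$ increases on $[1,1+u^\star]$ and decreases thereafter. Let $\lambda<g\le L'$. Either $u=u^\star$, or $\theta'=L'+1$ and hence $(g+1)/\lambda\le1+u$. In both cases,
$$\psi\big((g+1)/\lambda\big)\le\mu(g+1).$$
With (12), this gives $\gamma(g)\le T\mu'g$ on $(\lambda,L']$, where
$$\mu'=\mu(1+1/\lambda)+O(\theta^{-3}).$$
Note that $\mu'=O(1)$ and $\mu'B=\mu B+O(1)$.

Apply Proposition 3(b) to $\phi(g)=(1-\epsilon)g1\{g>\lambda\}$ with $\epsilon=4(\log\theta)/\lambda$. Since $\mathbb Ee^{\phi(G)}-1\le e^{-\epsilon\lambda}/\epsilon=O(\theta^{-3})$,
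$$S(\gamma1\{g\le L'\})\le\frac{T\mu'}{1-\epsilon}\big(B+O(\mathcal E/T)\big)\le T\mu B+O(T\log\theta+\mathcal E).$$
Combining this with (10) and (11) gives $C\le\lambda P+\mu B+O(\log\theta)$. By (13), the proof is complete. ∎

## IV. Correlated Sub-channels with Continuous Fading

Now replace (1) by
$$Y_{i,s}=H_{i,s}X_{i,s}+Z_{i,s},\qquad1\le i\le N,\quad s=1,2,\dots$$
Here $\{H_{i,s}\}$ is a stationary, circularly symmetric Gaussian field on $\mathbb Z^2$, with unit variance and spectral density at most $S_{\max}<\infty$. This allows correlation across frequency, as in [1, Sec. V], together with continuous variation in time. Let
$$\kappa=1-\operatorname{Var}\big(H_{0,0}\mid H_{i,s},\ i\in\mathbb Z,\ s<0\big)$$
be the predictable fraction of the fading. Let $C_{\rm s}(N)$ be the capacity with total SNR $P$, perfect feedback and no prior channel knowledge.

**Theorem 2.** *For every $P>0$,*
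$$\lim_{N\to\infty}\frac{C_{\rm s}(N)}{\log\log N}=\kappa P.\tag{14}$$
*The limit is unchanged if the feedback is restricted to one bit per sub-channel per symbol.*

*Proof.* The upper bound is proved in Appendix C. For the lower bound, assume $\kappa>0$. Let a cell consist of $2d+1$ adjacent sub-channels and $d+1$ symbols. Place pilots throughout the first $d$ symbols, and place the pulse on the middle sub-channel in the last symbol.

The variance $\sigma^2$ of the estimate can be made arbitrarily close to $\kappa$ by taking $d$ and the pilot energy large. Fix them. The field has a spectral density, so it is mixing, and the ergodicity used in Proposition 2 holds.

Apply that proposition with $k=\lfloor N/(2d+1)\rfloor$ and $\epsilon=t^{-1/4}$. Since $A=O(\ell/t)$, we have $p\to0$. The rate is therefore $(1-o(1))P\sigma^2\log\log N$. ∎

For independent Gauss–Markov sub-channels with one-step correlation $\beta$, the coefficient is $\kappa=|\beta|^2$. For fading that is strictly band-limited in Doppler, $\kappa=1$. The prediction error is known to govern noncoherent capacity at high SNR [10]. Theorem 2 shows that, with feedback, it also governs the wideband limit.

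## V. Conclusions

The wideband capacity of the multicarrier Rayleigh block fading channel has been found to first order, with both channel learning and limited feedback taken into account. Over all interactive strategies, the trade-off has the form found in [1] for a receiver that knows the channel, with $\log N$ replaced by $L$. Conventional training attains it when $T\ge\log\min\{N,B\}$, and message-dependent probing attains it otherwise.

The results are asymptotic. The double-logarithmic gain is small at practical bandwidths and relies on peaky signals. The converse of Theorem 1 assumes a limit on the feedback in every block, so it does not cover variable-length feedback constrained only on average. The second-order term in (4), the dependence of (14) on much smaller feedback rates, and noisy feedback links remain open.

## Appendix A: Proof of Proposition 4

All quantities below are defined under $\mathsf P^f$ for a fixed $f$, and are evaluated at $f=\mathbf F$ under the true law. Let $\mathbf x_i=\mathbf x_i(m)\in\mathbb C^{s-1}$ be the past input on sub-channel $i$, and let $b_i=\|\mathbf x_i\|^2$.

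The likelihood ratio of a signal $\mathbf v$ against pure noise is
$$r(\mathbf v,\mathbf y)=\exp\big(2\operatorname{Re}\mathbf v^\dagger\mathbf y-\|\mathbf v\|^2\big).$$
With $H\sim\mathcal{CN}(0,1)$, put
$$r_i=\mathbb E_H\,r(H\mathbf x_i,\mathbf y_i)=\frac1{1+b_i}\exp\frac{|\mathbf x_i^\dagger\mathbf y_i|^2}{1+b_i},\qquad r_i^*=\mathbb E_H\big[|H|^2r(H\mathbf x_i,\mathbf y_i)\big].$$
Then $\mathbb E[G_i\mid M,\mathbf Y]=r_i^*/r_i$. Setting $\sigma_i=b_i+|\mathbf x_i^\dagger\mathbf y_i|^2/(1+b_i)$, we have
$$e^{-b_i}\le r_i\le e^{\sigma_i}.\tag{15}$$

The plan is to condition on all outputs outside a sparse random set of sub-channels. A typical input is significant on at most one member of that set. The posterior is then comparable to a sum of independent terms, which concentrates too strongly for $B$ nats to bias it.

**Step 1: An inequality for one sub-channel.** For weights $\omega(m)\ge0$, let
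$$U=\sum_m\omega(m)r_i,\qquad U^*=\sum_m\omega(m)r_i^*,$$
viewed as functions of $\mathbf y_i$. We claim that if $\mathbf y_i$ is pure noise, then for every $\zeta>0$,
$$\mathbb E\exp\frac{U^*1\{U^*\le\zeta\}-4U}{5\zeta}\le1.\tag{16}$$

Let $\mathbf Z$ and $\mathbf Z'$ be independent noise vectors. Then $\mathbf Z''=(\mathbf Z+\mathbf Z')/\sqrt2$ is also a noise vector, and $\mathbb E[r(\mathbf v,\mathbf Z'')\mid\mathbf Z]=r(\mathbf v/\sqrt2,\mathbf Z)$. A change of variables gives
$$\mathbb E_H\big[|H|^2r(H\mathbf x_i/\sqrt2,\mathbf y)\big]=\mathbb E_H\big[4|H|^2e^{-|H|^2}r(H\mathbf x_i,\mathbf y)\big]\le2\,\mathbb E_H\,r(H\mathbf x_i,\mathbf y).$$
Hence $\mathbb E[U^*(\mathbf Z'')\mid\mathbf Z]\le2U(\mathbf Z)$. By Jensen's inequality,
$$\mathbb E\min\{U^*,\zeta\}\le\mathbb E\min\{2U,\zeta\}.$$

Thus $\alpha=U^*1\{U^*\le\zeta\}/\zeta$ and $\beta=\min\{2U/\zeta,1\}$ lie in $[0,1]$ and satisfy $\mathbb E\alpha\le\mathbb E\beta$. The exponential in (16) is at most
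$$e^{(\alpha-2\beta)/5}\le\tfrac12\big(e^{2\alpha/5}+e^{-4\beta/5}\big)\le1+\tfrac14(\alpha-\beta),$$
which proves the claim.

**Step 2: Removing atypical events.** Let $\Gamma=7\delta^{-3}$, and define
$$\mathcal R=\Big\{\sum_i\sigma_i\le\Gamma\Big\},\qquad\mathcal A=\big\{\Pr(\mathcal R\mid\mathbf Y)\ge\tfrac12\big\}.$$
Under $\mathsf P^f$ and given $M$, we have $\sigma_i=b_i(1+W_i)$, where the $W_i$ are independent unit exponentials. If $\sum_ib_i\le\delta^{-2}$, then $\mathbb E\exp(\frac12\delta^2\sum_ib_iW_i)\le e$. In that case $\mathcal R$ fails with probability at most $e^{1-3/\delta}$.

By Markov's inequality, (7) and $B\le1/\delta$,
$$\Pr(\mathcal R^c)\le\delta^2\mathcal E+e^{B+1-3/\delta}\le\delta^2(1+\mathcal E).$$
Also $\Pr(\mathcal A^c)\le2\Pr(\mathcal R^c)$. Hence $\mathcal B=(\mathcal R\cap\mathcal A)^c$ has probability at most $3\delta^2(1+\mathcal E)$.

Apply $x\le2/\delta+e^{x-2/\delta}$ to $x=\sum_ia_i(G_i/2-1)$, and use (8). This gives
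$$\mathbb E\Big[1_{\mathcal B}\sum_ia_iG_i\Big]\le2\,\mathbb E\sum_ia_i+14\delta(1+\mathcal E).\tag{17}$$
The left side of (9) equals $\mathbb E\sum_ia_iG_i1\{q_i\le\delta^7\}$. It therefore remains to bound
$$\Theta=\mathbb E\Big[1_{\mathcal A}\sum_i1\{q_i\le\delta^7\}\,\mathbb E[a_iG_i1_{\mathcal R}\mid\mathbf Y]\Big].$$

**Step 3: Isolating sub-channels.** Form a random set $\mathcal S$ by including each index independently with probability $\rho=1/(2\Gamma)$. Fix an outcome in $\mathcal R$ and an index $i$. By Markov's inequality, with probability at least $\rho/2$ we have both $i\in\mathcal S$ and $\sum_{j\in\mathcal S\setminus i}\sigma_j\le1$. Therefore
$$\Theta\le\frac2\rho\,\mathbb E_{\mathcal S}\,\mathbb E[1_{\mathcal A}\Theta_{\mathcal S}],\tag{18}$$
where
$$\Theta_{\mathcal S}=\sum_{i\in\mathcal S}1\{q_i\le\delta^7\}\,\mathbb E\Big[a_iG_i1\Big\{\sum_{j\in\mathcal S\setminus i}\sigma_j\le1\Big\}\Bigm|\mathbf Y\Big].$$

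Fix $\mathcal S$. Let $\pi(m)$ be the posterior of $M$ under $\mathsf P^f$ given the outputs outside $\mathcal S$, and put
$$\Omega=\sum_m\pi(m)\prod_{j\in\mathcal S}r_j.$$
The full posterior is $\pi(m)\prod_{j\in\mathcal S}r_j/\Omega$.

For $i\in\mathcal S$, define $U_i$ and $U_i^*$ as in Step 1, with weights
$$\omega(m)=\pi(m)\,a_i(m)\,1\Big\{\sum_{j\in\mathcal S\setminus i}b_j\le1\Big\}.$$
Among the outputs in $\mathcal S$, these quantities depend only on $\mathbf y_i$. By (15), the $i$th conditional expectation in $\Theta_{\mathcal S}$ is at most $eU_i^*/\Omega$, while
$$q_i\ge\frac{U_i^*}{e\Omega},\qquad\mathbb E[a_i\mid\mathbf Y]\ge\frac{U_i}{e\Omega}.\tag{19}$$

For each integer $n$, let $\zeta_n=\delta^7e^{n+1}$ and
$$\Xi_n=\frac1{5\zeta_n}\sum_{i\in\mathcal S}\big(U_i^*1\{U_i^*\le\zeta_n\}-4U_i\big).$$
Put $\nu=\lceil\log\Omega\rceil$. By (19), $q_i\le\delta^7$ implies $U_i^*\le\zeta_\nu$. Also $\zeta_\nu\le e^2\delta^7\Omega$. Consequently,
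$$\Theta_{\mathcal S}\le\frac e\Omega\Big(4\sum_{i\in\mathcal S}U_i+5\zeta_\nu\Xi_\nu\Big)\le4e^2\sum_{i\in\mathcal S}\mathbb E[a_i\mid\mathbf Y]+5e^3\delta^7\,\Xi_\nu^+.\tag{20}$$

**Step 4: Concentration.** Let $\mathsf Q$ be the law in which the outputs outside $\mathcal S$ follow $\mathsf P^f$ and those in $\mathcal S$ are independent pure noise. The law of $\mathbf Y$ under $\mathsf P^f$ has density $\Omega$ with respect to $\mathsf Q$. By (16) and conditional independence, $\mathbb E_{\mathsf Q}e^{\Xi_n}\le1$ for each $n$.

On $\mathcal A$, inequality (15) gives
$$\frac1\Omega=\mathbb E\Big[\prod_{j\in\mathcal S}r_j^{-1}\Bigm|\mathbf Y\Big]\ge\tfrac12e^{-\Gamma},$$
so $\nu\le\Gamma+2$. Since $\Omega\le e^\nu$,
$$\mathbb E^f\big[1_{\mathcal A}e^{\Xi_\nu}\big]\le\sum_{n\le\Gamma+2}e^n\,\mathbb E_{\mathsf Q}e^{\Xi_n}\le e^{\Gamma+3}.$$
By (7) and Jensen's inequality,
$$\mathbb E[1_{\mathcal A}\Xi_\nu^+]\le\log\big(1+e^{B+\Gamma+3}\big)\le2\Gamma.$$
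Substituting this and (20) into (18),
$$\Theta\le8e^2\,\mathbb E\sum_ia_i+40e^3\Gamma^2\delta^7=8e^2\,\mathbb E\sum_ia_i+1960e^3\delta.$$
Adding (17) proves (9). ∎

## Appendix B: Proof of Proposition 5

**Exposed and hidden symbols.** The *class* of the symbol $(i,s)$ is the least integer $j\ge0$ with $|X_{i,s}|^2\le2^j$. It satisfies $j\le|X_{i,s}|^2$. Let $\mathbf Y^{s-1}$ denote the outputs before symbol $s$, and define
$$a^j_{i,s}=2^{-j}|X_{i,s}|^2\,1\{(i,s)\text{ has class }j\},\qquad q^j_{i,s}=\mathbb E\big[a^j_{i,s}G_i\mid\mathbf Y^{s-1}\big],\qquad\delta_j=\frac{4^{-j}}{TK}.$$

If $N\le B$, call every triple $(i,s,j)$ *exposed*. If $B<N$, call it exposed when $q^j_{i,s}>\delta_j^7$. In either case, the set of exposed triples at time $s$ is determined by $\mathbf Y^{s-1}$. A symbol is exposed if the triple with its actual class is exposed, and is *hidden* otherwise.

We need two bounds:
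$$\mathbb E\sum_{(i,s)\text{ hidden}}G_i|X_{i,s}|^2\le c_1(3\mathcal E+2),\tag{21}$$
$$\mathbb E\sum_{(i,s,j)\text{ exposed}}\delta_j^8\le2\mathcal E+3.\tag{22}$$
If $N\le B$, there are no hidden symbols, and the sum in (22) is at most $NT\sum_j\delta_j=4/3$.

Suppose $B<N$. For (21), apply Proposition 4 to each pair $(s,j)$, multiply by $2^j$, and sum, using $\sum_{s,j}2^j\delta_j\le2$. For (22), the sum is at most $\sum_{s,j}\delta_j\sum_iq^j_{i,s}$. Now apply (8), using $\sum_{s,j}\delta_j=4/(3B)$.

**Side information.** Let $\tau_i$ be the first time $s$ at which all of the following hold:

- the symbol $(i,s)$ is exposed;
- $\sum_{s'\le s}|X_{i,s'}|^2>\Lambda$;
- $G_i>\lambda$.

Set $\tau_i=\infty$ if there is no such time. Just before symbol $s$, give the receiver a label $J_{i,s}$ for each $i$. If $s=\tau_i$, the label is $(j,n)$, where $j$ is the class and $n=\lceil G_i\rceil$. Otherwise the label is zero. The labels at time $s$ are functions of $(M,\mathbf H,\mathbf Y^{s-1})$.

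**A reference law.** Define a law $\mathsf Q$ for the labels and outputs sequentially, with the sub-channels conditionally independent at each step.

The zero label has weight one. For $n\ge1$, the label $(j,n)$ has weight $\delta_j^82^{-n}$ if $(i,s,j)$ is exposed, and weight zero otherwise. Normalizing these weights gives the law of $J_{i,s}$.

The output $Y_{i,s}$ is then $\mathcal{CN}(0,v_{i,s})$. Here $v_{i,s}=1$ until sub-channel $i$ first receives a nonzero label $(j,n)$, and $v_{i,s}=n/\lambda$ from that time on.

The duality bound is
$$I(M;\mathbf Y)\le I(M,\mathbf H;\mathbf J,\mathbf Y)\le\mathbb E\log\frac{d\mathsf P_{\mathbf J,\mathbf Y|M,\mathbf H}}{d\mathsf Q}.\tag{23}$$
We bound the contributions to its right side in turn.

The normalizing constants contribute at most the sum in (22), because $\log(1+x)\le x$. A nonzero label contributes, in addition,
$$\log\big(\delta_j^{-8}2^n\big)\le8\log(TK)+12|X_{i,s}|^2+2G_i.$$
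After averaging over the current noise, the output $Y_{i,s}$ contributes
$$\psi(v_{i,s})+\frac{G_i|X_{i,s}|^2}{v_{i,s}}.\tag{24}$$

For $s\ge\tau_i$, (24) is at most $\psi((G_i+1)/\lambda)+\lambda|X_{i,s}|^2$.

For $s<\tau_i$, (24) equals $G_i|X_{i,s}|^2$, and at least one of three cases applies. If $G_i\le\lambda$, the term is at most $\lambda|X_{i,s}|^2$. If the symbol is hidden, the term is counted in (21). Otherwise $G_i>\lambda$ and the accumulated energy is at most $\Lambda$. Terms of this last kind on sub-channel $i$ total at most $\Lambda\xi_iG_i1\{G_i>\lambda\}$.

Finally, $\tau_i<\infty$ implies $\xi_i=1$ and $G_i>\lambda$. Adding all contributions gives (10). ∎

## Appendix C: Proof of the Upper Bound in Theorem 2

Consider a code of length $n$ with message $M$. Process the outputs one at a time, in order of time and then of sub-channel. Each input is determined by $M$ and earlier outputs. Given these, the fading is therefore Gaussian, and its mean and covariance $\Sigma$ follow the usual linear updates.

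For a position $z=(i,s)$, define
$$\hat H_z=\mathbb E[H_z\mid M,\mathbf Y^{s-1}],\qquad V_z=1-\operatorname{Var}(H_z\mid M,\mathbf Y^{s-1}).$$
Only coefficients at earlier times have been observed, so $0\le V_z\le\kappa$.

**The total variance reduction is limited by the energy.** At every step, $\Sigma\preceq S_{\max}I$ and $\Sigma_{zz}\le1$. An observation at $z$ lowers $\operatorname{tr}\Sigma$ by
$$\frac{|X_z|^2(\Sigma^2)_{zz}}{1+|X_z|^2\Sigma_{zz}}\le S_{\max}|X_z|^2.$$
Each $V_z$ is at most the final reduction of the corresponding diagonal entry. Hence
$$\mathbb E\sum_zV_z\le S_{\max}\,nP.\tag{25}$$

**Large estimates are rare.** Fix $\eta>0$ with $\eta\kappa<1$. For $0\le v\le\kappa$ and $W\sim\mathcal{CN}(0,1)$, let
$$\Psi(x,v)=\mathbb E\,e^{\eta|x+\sqrt{\kappa-v}\,W|^2}=\frac1{1-\eta\kappa+\eta v}\exp\frac{\eta|x|^2}{1-\eta\kappa+\eta v}.$$
Each observation changes the running estimate of $H_z$ by a conditionally Gaussian increment. The variance of this increment is known in advance and equals the reduction in the error variance. Thus $\Psi$, evaluated at the running estimate and the accumulated reduction, is a martingale. It follows that
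$$\mathbb E\Psi(\hat H_z,V_z)=\frac1{1-\eta\kappa}.$$
Since $1-\eta\kappa\le1-\eta\kappa+\eta V_z\le1$, we obtain
$$\mathbb E\big[e^{\eta|\hat H_z|^2}-1\big]\le\mathbb E\Big[\Psi(\hat H_z,V_z)-\frac1{1-\eta\kappa+\eta V_z}\Big]\le\frac{\eta\,\mathbb EV_z}{(1-\eta\kappa)^2}.\tag{26}$$

**The information bound.** Let $\lambda=\eta^{-1}\log\log N$, with $N$ large. Before each output $Y_z$, reveal the label $J_z=\lceil|\hat H_z|^2\rceil$ if $|\hat H_z|^2>\lambda$, and $J_z=0$ otherwise.

In the reference law, the zero label has weight one and the label $j\ge1$ has weight $2^{-j}/N$. The output has variance one after a zero label and variance $j/\lambda$ after the label $j$.

Apply (23) and (24), and use $\mathbb E[|H_z|^2\mid M,\mathbf Y^{s-1}]\le|\hat H_z|^2+1$. Position $z$ contributes at most the expectation of
$$(\lambda+1)|X_z|^2+\frac1N+1\{|\hat H_z|^2>\lambda\}\big(\log N+4|\hat H_z|^2\big).$$
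For $x>\lambda$ we have $\log N\le e^{\eta x}$. Hence, for large $N$, the last term is at most $2(e^{\eta|\hat H_z|^2}-1)$.

Summing over $z$ and using (25), (26) and Fano's inequality,
$$C_{\rm s}(N)\le\frac P\eta\log\log N+P+1+\frac{2\eta S_{\max}P}{(1-\eta\kappa)^2}.$$
Divide by $\log\log N$ and let $N\to\infty$. Then let $\eta\uparrow1/\kappa$, or $\eta\to\infty$ if $\kappa=0$. ∎
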